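\documentclass[12pt]{iopart}
\usepackage{amssymb}

\begin{document}

\title[Thermal bounds for $Y_b(10890)$]{Mass and Residue of $Y_b(10890)$ in Thermal QCD without a Threshold Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal QCD sum rules for the tetraquark candidate $Y_b$ have predicted that its mass and residue fall to $87\%$ and $44\%$ of their vacuum values near $T=190$~MeV. That prediction uses a narrow pole and a prescribed thermal continuum threshold. We replace both assumptions by positivity and by five vacuum-subtracted moment sum rules. At leading order in $\alpha_s$ and $1/m_b$, the twist-two quark operators are summed to all dimensions, and the thermal part of the spectral density is shown to lie between zero and an explicit function. The resulting bounds allow any line shape, any degree of melting of the strange condensate, and any strange-quark distribution below the ideal-gas one. For all $T\leq190$~MeV the mass, defined as the centroid of the non-continuum strength, keeps at least $96\%$ of its vacuum value. If the mass does not rise, the corresponding residue keeps at least $75\%$. For $T\leq155$~MeV these figures are $98\%$ and $88\%$.
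\end{abstract}

\section{Introduction}

Hadrons with a hidden heavy flavor probe QCD at short and long distances at once, and several of them are hard to accommodate as ordinary quarkonia. One candidate is the vector structure $Y_b(10890)$, seen by Belle in $e^+e^-\to\Upsilon(nS)\pi^+\pi^-$ \cite{Belle}. It has not been established as a state distinct from $\Upsilon(5S)$. A diquark-antidiquark interpretation was put forward in Ref.~\cite{Ali}, and vacuum QCD sum rules with tetraquark currents reproduce its mass \cite{Zhang,ANR}. We adopt this assignment.

The suppression of excited bottomonia in heavy-ion collisions \cite{CMS} raises the question of how such a state responds to heat. S\"ung\"u, T\"urkan, Da\u{g} and Veli Veliev \cite{Sungu} studied it with condensates up to dimension six. They found that the mass and pole residue reach $87\%$ and $44\%$ of their vacuum values close to $T_c=190$~MeV. We know of no later thermal sum rule for this state. Their continuum threshold is prescribed as
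\begin{equation}\label{ansatz}
s_0(T)=s_0-\left[s_0-4(m_b+m_s)^2\right](T/T_c)^8 .
\end{equation}
Recent analyses of $Y(4500)$ and $T_{cc}^+$ add a Breit-Wigner width but keep a prescription of this form \cite{Gungor,Damen}. The prescription largely decides the outcome. For a nonnegative spectral density, the squared mass is an average of $s$ between $4(m_b+m_s)^2$ and $s_0(T)$. The mass therefore tends to $2(m_b+m_s)$ at $T_c$, whatever the condensates do.

Here the threshold is left free and is constrained by the sum rules. The general tools have been used before. Vacuum-subtracted thermal sum rules, and the need for scattering terms in them, are discussed in Refs.~\cite{Koike,Mallik}. In-medium spectral moments were studied in Ref.~\cite{Klingl}, and the trade-off between mass, width and threshold in Refs.~\cite{Leupold,Morita}. Positivity was used to restrict vacuum thresholds in Ref.~\cite{Steele}, and it underlies recent bounds on spectral functions from Euclidean data \cite{Lawrence,Abbott,Mutzel}. Our additions are a closed thermal spectral density for the $Y_b$ current, a pointwise inequality for it, and the bounds that follow. These bounds require no parametrization of the thermal condensates, and they exclude the values quoted above under the assumptions stated below.

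Section~\ref{sec:Theory} derives the spectral density and the inequalities. Section~\ref{sec:Num} evaluates them and compares them with Ref.~\cite{Sungu}. Section~\ref{sec:Concl} summarizes the results and their limitations. The quark contractions and the moment integrals are given in the Appendix.

\section{Finite Temperature Moment Sum Rules for the Tetraquark Current}\label{sec:Theory}

QCD sum rules \cite{SVZ} and their thermal extension \cite{BS} compare a hadronic spectral function with the operator product expansion (OPE). We use the $J^{PC}=1^{--}$ current of Refs.~\cite{ANR,Sungu},
\begin{eqnarray}\label{current}
\eta_\mu&=&\frac{i\epsilon_{abc}\epsilon_{dec}}{\sqrt2}\Big\{[s_a^TC\gamma_5b_b][\bar s_d\gamma_\mu\gamma_5C\bar b_e^T]\nonumber\\
&&\qquad+[s_a^TC\gamma_5\gamma_\mu b_b][\bar s_d\gamma_5C\bar b_e^T]\Big\}.
\end{eqnarray}
Energies are measured from the heavy pair, $E=\sqrt s-2m_b$. For a state at rest in a bath without $b$ quarks, the Euclidean correlator is
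\begin{equation}\label{corr}
\fl G(\tau)=\frac13\sum_{i=1}^3\int d^3x\,\langle\eta_i(\tau,{\bf x})\eta_i^\dagger(0)\rangle_T
=e^{-2m_b\tau}\int e^{-E\tau}\,d\sigma_T(E).
\end{equation}
Inserting energy eigenstates shows that $\sigma_T$ is a nonnegative measure. A narrow state with $\langle0|\eta_\mu|Y_b\rangle=\lambda m\,\varepsilon_\mu$ contributes the weight $Z=m\lambda^2/2$ at $E=m-2m_b$.

We start with the QCD side. Write the strange-quark propagator as $S_s=\gamma_\mu a_\mu+u$. At leading order in $\alpha_s$ and $1/m_b$, with factorized four-quark condensates, the contractions in the Appendix give
\begin{equation}\label{static}
G(\tau)=6\left(\frac{m_b}{\pi\tau}\right)^{3/2}e^{-2m_b\tau}\left[a_4^2-u^2\right]_{{\bf x}=0}.
\end{equation}
On the time axis,
\begin{eqnarray}
2\pi^2a_4&=&\frac1{\tau^3}+\int_0^\infty dp\,p^2f(p)\sinh p\tau-\frac{m_s^2}{4\tau}-\frac{m_s\kappa\chi}{4}\,\tau,\label{a4}\\
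2\pi^2u&=&\frac{m_s}{2\tau^2}+\kappa\chi,
\end{eqnarray}
where $\kappa=-\pi^2\langle\bar ss\rangle_0/6$ and $\chi=\langle\bar ss\rangle_T/\langle\bar ss\rangle_0$. The strange-quark distribution $f(p)$ collects the twist-two operators: the operator of spin $2j$ has the thermal average $12\int d^3p\,p^{2j-1}f/(2\pi)^3$. For $j=1$ this is the quark energy density $\Theta$, the only member of the series kept in Ref.~\cite{Sungu}. The next member already has dimension six.

The first two terms of Eq.~(\ref{a4}) are the two-sided Laplace transform of
\begin{equation}
\phi(p)=\frac{p^2}{2}\Big\{\theta(p)\,[1-f(p)]+\theta(-p)f(-p)\Big\}.
\end{equation}
The two parts describe Pauli blocking and the absorption of a quark from the bath, so the scattering terms are included. Let $h_\nu(E)=\theta(E)E^\nu/\Gamma(\nu+1)$, whose transform is $\tau^{-\nu-1}$, and let a star denote convolution. We keep the whole twist-two series and the power corrections $m_s^2$, $m_s\langle\bar ss\rangle$ and $\langle\bar ss\rangle^2$, and drop products of these corrections with $f$. The spectral density is then
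\begin{equation}\label{rho}
\fl \rho_T=N\left[h_{1/2}*\phi*\phi-\frac34m_s^2h_{9/2}-\frac32m_s\kappa\chi\,h_{5/2}-\kappa^2\chi^2h_{1/2}\right],
\qquad N=\frac{3m_b^{3/2}}{2\pi^{11/2}}.
\end{equation}
The vacuum density $\rho_0$ has $f=0$ and $\chi=1$, and its first term is $Nh_{13/2}$.

About the medium we assume only that
\begin{equation}\label{medium}
0\leq\chi\leq1,\qquad 0\leq f(p)\leq f_T(p)=\frac1{e^{p/T}+1}.
\end{equation}
The condensate may thus melt completely, and strange quarks may be as abundant as in a massless ideal gas. The second condition is motivated by the lattice energy density, which stays well below its ideal-gas value at the temperatures considered \cite{EoS}.

These conditions bound $\rho_T$ at every energy. Take two distributions $0\leq f_1\leq f_2\leq f_T$ and set $\Phi=h_{1/2}*(\phi_1+\phi_2)$. Since $\phi_1+\phi_2\geq0$ and $h_{1/2}$ is nondecreasing, $\Phi$ is nondecreasing. Hence
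\begin{equation}
\fl h_{1/2}*(\phi_2*\phi_2-\phi_1*\phi_1)=\frac12\int_0^\infty dp\,p^2(f_2-f_1)\left[\Phi(E+p)-\Phi(E-p)\right]\geq0 .
\end{equation}
So $\rho_T$ increases with $f$. By Eq.~(\ref{rho}) it also decreases with $\chi$. Its extremes are therefore the vacuum and the medium with $f=f_T$, $\chi=0$:
\begin{equation}\label{envelope}
0\leq\rho_T(E)-\rho_0(E)\leq\Delta_T(E).
\end{equation}
The convolution for $f_T$ is done exactly in the Appendix. With $c=7\pi^4/60$ it gives
\begin{eqnarray}
\Delta_T=N\left[\left(cT^4+\frac32m_s\kappa\right)h_{5/2}+\kappa^2h_{1/2}+h_{1/2}*w\right],\label{Delta}\\
w(E)=\frac{|E|^5/120+cT^4|E|}{e^{|E|/T}-1}.\nonumber
\end{eqnarray}
The same monotonicity shows that $\Delta_T$ increases with $T$. A bound obtained from $\Delta_T$ thus holds at all lower temperatures too.

We turn to the physical side. In vacuum we take the usual narrow pole and continuum,
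\begin{equation}\label{vac}
d\sigma_0=\left[Z_0\,\delta(E-E_Y)+\theta(E-E_0)\rho_0\right]dE,
\end{equation}
with $E_Y=m_{Y_b}(0)-2m_b$. The weight $Z_0$ and the threshold $E_0$ are fixed by the two lowest finite-energy sum rules,
\begin{equation}\label{vacSR}
Z_0=\int_0^{E_0}\rho_0\,dE,\qquad Z_0E_Y=\int_0^{E_0}E\rho_0\,dE .
\end{equation}
In the medium we write
\begin{equation}\label{hot}
d\sigma_T=d\mu_T+\theta(E-E_T)\rho_T\,dE,
\end{equation}
where both parts are nonnegative and the threshold $E_T$ is unknown. The measure $\mu_T$ is otherwise arbitrary. It may contain a broadened peak, several peaks, and scattering terms at any energy. Its weight and centroid define the thermal parameters,
\begin{equation}\label{defs}
\fl Z_T=\int d\mu_T=\frac12m_{Y_b}(T)\lambda_{Y_b}^2(T),\qquad
m_{Y_b}(T)=2m_b+\frac1{Z_T}\int E\,d\mu_T .
\end{equation}
For a single pole these are its mass and residue.

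Duality is imposed on the thermal change of the spectrum:
\begin{equation}\label{duality}
\int E^k\left[d\sigma_T-d\sigma_0-(\rho_T-\rho_0)\,dE\right]=0,\qquad k=0,\ldots,2n.
\end{equation}
This is the hypothesis that replaces Eq.~(\ref{ansatz}). For $k=0,1$ it gives the ordinary thermal sum rules in finite-energy form. For $k\geq2$ it does not ask the vacuum model to reproduce the OPE moments. It asks that the mismatch be independent of $T$. Our main result uses $n=2$. Inserting Eqs.~(\ref{vac}) and (\ref{hot}) gives, for every polynomial $P$ of degree at most $2n$,
\begin{equation}\label{master}
\int P\,d\mu_T=Z_0P(E_Y)+\int_{-\infty}^{E_T}P\rho_T\,dE-\int_0^{E_0}P\rho_0\,dE .
\end{equation}
If $P$ is linear, the first and last terms cancel by Eq.~(\ref{vacSR}).

Now choose an energy $E_*<E_0$ above which $\rho_0>0$. Suppose that a real polynomial $Q$ of degree at most $n$ and a number $\bar E<E_*$ satisfy
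\begin{eqnarray}
Z_0Q^2(E_Y)-\int_{E_*}^{E_0}Q^2\rho_0\,dE+\int_{-\infty}^{E_*}Q^2\Delta_T\,dE<0,\label{condA}\\
\int_0^{E_*}(E-\bar E)\rho_0\,dE\geq\int_{-\infty}^{\bar E}(\bar E-E)\Delta_T\,dE .\label{condB}
\end{eqnarray}
Both conditions contain only known functions. They have three consequences.

First, assume that $E_T\leq E_*$ and put $P=Q^2$ in Eq.~(\ref{master}). The continuum is nonnegative, so raising the upper limit from $E_T$ to $E_*$ cannot lower the right-hand side. By Eq.~(\ref{envelope}), the result is at most the left-hand side of Eq.~(\ref{condA}). This would make $\int Q^2d\mu_T$ negative, which is impossible. Hence $E_T>E_*$.

Second, put $P=1$. Since $\rho_T\geq\rho_0$ everywhere and $\rho_0>0$ between $E_*$ and $E_T$, we have $Z_T\geq\int_0^{E_*}\rho_0\,dE$.

Third, put $P=E-\bar E$. Discard the positive contribution of the interval $(E_*,E_T)$, and that of $\rho_T-\rho_0$ above $\bar E$. Below $\bar E$ use the upper bound in Eq.~(\ref{envelope}). This gives
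\begin{equation}
\fl \int(E-\bar E)\,d\mu_T\geq\int_0^{E_*}(E-\bar E)\rho_0\,dE-\int_{-\infty}^{\bar E}(\bar E-E)\Delta_T\,dE\geq0 .
\end{equation}
We conclude that, for every medium obeying Eq.~(\ref{medium}) and every line shape,
\begin{equation}\label{bounds}
\fl s_0(T)>(2m_b+E_*)^2,\qquad m_{Y_b}(T)\geq2m_b+\bar E,\qquad Z_T\geq\int_0^{E_*}\rho_0\,dE ,
\end{equation}
where $s_0(T)=(2m_b+E_T)^2$.

When the medium is specified, three moments ($n=1$) already suffice to determine a narrow pole. Define
\begin{equation}
V_T(E')=\inf_{e}\int_{-\infty}^{E'}(E-e)^2\rho_T\,dE .
\end{equation}
Put $P=(E-e)^2$ in Eq.~(\ref{master}). By Eq.~(\ref{vacSR}), the two vacuum terms add up to $-V_0(E_0)$ for every $e$. Minimizing over $e$ gives
\begin{equation}\label{variance}
Z_T\,{\rm Var}(\mu_T)=V_T(E_T)-V_0(E_0),
\end{equation}
where ${\rm Var}$ is the variance of $\mu_T/Z_T$. The function $V_T$ increases wherever $\rho_T>0$. A narrow pole therefore has the threshold fixed by $V_T(E_T)=V_0(E_0)$, and any other line shape needs a higher one. Raising the threshold adds positive weight above the centroid. The narrow solution thus has the lowest mass and weight allowed by three moments.

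\section{Numerical Analysis}\label{sec:Num}

To allow a direct comparison we use the central inputs of Ref.~\cite{Sungu}, listed in Table~\ref{tab:input}. All our numbers are evaluations of the closed formulas in the Appendix.

\begin{table}[htbp]
\caption{\label{tab:input}Input parameters.}
\begin{center}
\begin{tabular}{@{}ll}\br
$m_b=4.24$~GeV & $\langle\bar ss\rangle_0=-0.8\,(0.24~{\rm GeV})^3$\\
$m_s=0.13$~GeV & $m_{Y_b}(0)=10.89$~GeV\\
\br
\end{tabular}
\end{center}
\end{table}

In GeV units, $\kappa=0.018192$ and
\begin{equation}
\rho_0=\frac{N\sqrt E}{\Gamma(15/2)}\left(E^6-0.45313E^4-1.99739E^2-0.69877\right),
\end{equation}
which is positive for $E>1.35$. Equations~(\ref{vacSR}) are solved by
\begin{equation}
E_0=2.678,\qquad E_Y=2.4102,\qquad Z_0/N=0.09458 .
\end{equation}
These values correspond to $s_0=124.5~{\rm GeV}^2$ and $\lambda_{Y_b}(0)\simeq0.020~{\rm GeV}^4$. The threshold is lower than in Borel analyses because the moments carry no exponential weight.

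To check Eqs.~(\ref{condA}) and (\ref{condB}), set $y=E_*-E$ and define
\begin{eqnarray}
W_k=(E_*-E_Y)^k-\frac1{Z_0}\int_{E_*}^{E_0}y^k\rho_0\,dE,\label{Wk}\\
D_k(E')=\frac1{Z_0}\int_{-\infty}^{E'}(E'-E)^k\Delta_T\,dE .\label{Dk}
\end{eqnarray}
If $Q^2=\sum_kq_ky^k$, the two conditions become
\begin{equation}\label{check}
\fl \sum_kq_kW_k+\sum_kq_kD_k(E_*)<0,\qquad (E_*-\bar E)W_0-W_1\geq D_1(\bar E),
\end{equation}
and the last bound in Eq.~(\ref{bounds}) reads $Z_T/Z_0\geq W_0$.

We consider three cases. Case A has $T=155$~MeV, close to the lattice crossover temperature \cite{Tc}. Case B has $T=190$~MeV. Case C is a test of sensitivity at $190$~MeV, in which $\Delta_T$ is replaced by $2\Delta_T$. The moments are listed in Table~\ref{tab:mom}.

\begin{table}[htbp]
\caption{\label{tab:mom}The moments $W_k$ and $D_k(E_*)$ in ${\rm GeV}^k$. In case C the $D_k$ are shown before doubling.}
\begin{center}
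\begin{tabular}{@{}lllrrrrr}\br
Case & $E_*$ & & $k=0$ & $k=1$ & $k=2$ & $k=3$ & $k=4$\\ \mr
A & 2.6 & $W_k$ & 0.7841 & 0.1985 & 0.0356 & 0.0069 & 0.0013\\
  &     & $D_k$ & 0.2898 & 0.1816 & 0.1900 & 0.2574 & 0.4111\\
B & 2.5 & $W_k$ & 0.5651 & 0.1315 & 0.0029 & 0.0014 & 0.0000\\
  &     & $D_k$ & 0.4817 & 0.3014 & 0.3189 & 0.4435 & 0.7412\\
C & 2.4 & $W_k$ & 0.3990 & 0.0837 & $-0.0183$ & 0.0040 & $-0.0009$\\
  &     & $D_k$ & 0.4228 & 0.2563 & 0.2632 & 0.3564 & 0.5817\\
\br
\end{tabular}
\end{center}
\end{table}

Take $Q=y^2-2y+0.5$ in case A and $Q=y^2-2.2y+0.6$ in cases B and C. The two conditions in Eq.~(\ref{check}) are then met as follows:
\begin{equation}
\begin{array}{llll}
{\rm A}:&-0.049+0.041<0,\quad&0.099>0.095\quad&(\bar E=2.22),\\
{\rm B}:&-0.132+0.094<0,&0.140>0.131&(\bar E=2.02),\\
{\rm C}:&-0.206+0.158<0,&0.168>0.161&(\bar E=1.77).
\end{array}
\end{equation}
Case B is our main result. For all $T\leq190$~MeV,
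\begin{equation}\label{main}
\fl s_0(T)>120.5~{\rm GeV}^2,\qquad m_{Y_b}(T)\geq10.50~{\rm GeV},\qquad
\frac{m_{Y_b}(T)\lambda^2_{Y_b}(T)}{m_{Y_b}(0)\lambda^2_{Y_b}(0)}\geq0.565 .
\end{equation}
The mass can fall by at most $0.39$~GeV, compared with about $1.4$~GeV in Ref.~\cite{Sungu}. The threshold can fall by at most $4~{\rm GeV}^2$, whereas Eq.~(\ref{ansatz}) takes it down to $76.4~{\rm GeV}^2$. Table~\ref{tab:res} collects the results. The earlier values remain excluded when the largest allowed thermal correction is doubled.

\begin{table}[htbp]
\caption{\label{tab:res}Thermal threshold, and mass and residue relative to their vacuum values. The residue bounds apply whenever $m_{Y_b}(T)\leq m_{Y_b}(0)$.}
\begin{center}
\begin{tabular}{@{}lllll}\br
 & $T$ (MeV) & $s_0(T)$ (GeV$^2$) & Mass & Residue\\ \mr
Five moments, A & $\leq155$ & $>122.7$ & $\geq98.2\%$ & $\geq88\%$\\
Five moments, B & $\leq190$ & $>120.5$ & $\geq96.4\%$ & $\geq75\%$\\
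Five moments, C & $\leq190$ & $>118.3$ & $\geq94.1\%$ & $\geq63\%$\\
Three moments, medium of \cite{Sungu} & $190$ & $>111$ & $\geq93\%$ & $\geq58\%$\\ \mr
Ref.~\cite{Sungu} & near $190$ & Eq.~(\ref{ansatz}) & $87\%$ & $44\%$\\
\br
\end{tabular}
\end{center}
\end{table}

The disagreement does not depend on the two highest moments or on the resummation. At $190$~MeV the parametrizations of Ref.~\cite{Sungu} give $\Theta=4.09\,T^4$ and $\chi=0.432$. Keeping only the spin-two operator, as was done there, turns the first term in the bracket of Eq.~(\ref{rho}) into $h_{13/2}+(\pi^2\Theta/3)h_{5/2}$. We find $V_0(E_0)/Z_0=0.0361~{\rm GeV}^2$, and the narrow solution of Eq.~(\ref{variance}) is
\begin{equation}
E_T=2.08~{\rm GeV},\qquad m_{Y_b}=10.21~{\rm GeV},\qquad Z_T/Z_0=0.345 .
\end{equation}
Its mass and residue are $94\%$ and $61\%$ of the vacuum values. Other line shapes have a larger mass and weight, which gives the fourth row of Table~\ref{tab:res}. If only $k=0,1$ are imposed, a mass of $87\%$ can be reached by choosing $E_T=1.26$~GeV. The residue is then $20\%$, not $44\%$.

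The constraints can always be satisfied. The choice
\begin{equation}\label{example}
\fl E_T=E_0,\qquad d\mu_T=\left[Z_0\,\delta(E-E_Y)+\theta(E_0-E)(\rho_T-\rho_0)\right]dE
\end{equation}
is nonnegative by Eq.~(\ref{envelope}), and it obeys Eq.~(\ref{duality}) for every $k$. For $f=f_T$ and $\chi=0$ at $190$~MeV its centroid is $10.74$~GeV. The mass bound of $96.4\%$ therefore cannot be raised beyond $98.7\%$. In this solution the pole keeps its vacuum mass and residue, and a smooth background carries the whole thermal correction. Thus the OPE does not require the pole to move at all.

\section{Concluding Remarks}\label{sec:Concl}

We have bounded the thermal mass, residue and continuum threshold of $Y_b$ without prescribing the threshold, the line shape or the temperature dependence of the condensates. Up to $190$~MeV the mass falls by less than $4\%$, and a falling mass is accompanied by a loss of at most $25\%$ in the residue. The larger reductions found earlier rely on a collapse of the threshold, which positivity and the vacuum-subtracted sum rules do not allow.

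The inequalities follow exactly from Eqs.~(\ref{rho}), (\ref{medium}) and (\ref{vac})--(\ref{duality}). They are not theorems about full QCD, and three limitations should be kept in mind.

First, Eq.~(\ref{duality}) uses duality for more moments than the usual mass and residue sum rules do. It would fail if duality violations changed strongly with temperature. Like Ref.~\cite{Sungu}, we also assign all vacuum strength below $E_0$ to one narrow state. The systematic errors of such models are reviewed in Ref.~\cite{LMS}.

Second, Eq.~(\ref{rho}) omits radiative and $1/m_b$ corrections, gluonic and higher-twist operators, and violations of factorization. The Appendix shows that the leading gluon-field term drops out, and that the $1/m_b$ corrections to the two main terms largely cancel in their ratio. Case C shows the effect of a factor of two in the thermal terms, but it is not a calculation of the omitted ones. The numbers also refer to the quark masses of Table~\ref{tab:input}. The leading thermal term has relative size proportional to $(T/E)^4$, so a larger $m_b$ would weaken the bounds.

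Third, the mass and residue in Eq.~(\ref{defs}) describe all the non-continuum strength. If this consists of a peak and a background with a lower centroid, the mass bound holds for the peak as well. The residue bound applies only to their sum, and we obtain no bound on the width. Deciding whether $Y_b$ remains visible in a heavy-ion collision requires a separate calculation of its collisional broadening.

\appendix
\section{Thermal spectral density and its moments for the $Y_b$ state}

We use Hermitian Euclidean Dirac matrices and $\hat x=x/|x|$. The heavy propagator is $S_b=A\,\gamma\cdot\hat x+B$, with
\begin{equation}
A=\frac{m_b^2K_2(m_b|x|)}{4\pi^2|x|},\qquad B=\frac{m_b^2K_1(m_b|x|)}{4\pi^2|x|}.
\end{equation}
Up to a phase, $\eta_i=(J\bar J_i-J_i\bar J)/\sqrt2$. Here $J$ and $J_i$ are the scalar and vector diquarks, and the bar denotes charge conjugation. As usual we omit the contraction of $s$ with $\bar s$ inside one current. This amounts to subtracting a multiple of $\bar b\gamma_ib$ from $\eta_i$, which preserves positivity. Apart from color, and with no sum over $i$,
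\begin{eqnarray}
\langle JJ^\dagger\rangle={\rm Tr}[S_bS_s]=4(A\,\hat x\cdot a+Bu),\nonumber\\
\langle J_iJ_i^\dagger\rangle=-{\rm Tr}[\gamma_iS_b\gamma_iS_s]=4\left[A(\hat x\cdot a-2\hat x_ia_i)-Bu\right],\label{traces}\\
\langle J_iJ^\dagger\rangle=-\langle JJ_i^\dagger\rangle={\rm Tr}[\gamma_iS_bS_s]=4(Au\hat x_i+Ba_i).\nonumber
\end{eqnarray}
The antidiquark correlators are the same, and the color factor is $12$. The correlator of $\eta_i$ is therefore $12[\langle JJ^\dagger\rangle\langle J_iJ_i^\dagger\rangle+\langle J_iJ^\dagger\rangle^2]$, that is,
\begin{equation}\label{exact}
\fl \langle\eta_i\eta_i^\dagger\rangle=192\left\{A^2\left[(\hat x\cdot a)^2-2(\hat x\cdot a)\hat x_ia_i+u^2\hat x_i^2\right]+B^2\left[a_i^2-u^2\right]\right\}.
\end{equation}
This holds for any $m_b$. For $m_b\tau\gg1$ the spatial integral is confined to ${\bf x}^2\sim\tau/m_b$, and $\int d^3x\,A^2$ and $\int d^3x\,B^2$ both tend to $(m_b/\pi\tau)^{3/2}e^{-2m_b\tau}/32$. This proves Eq.~(\ref{static}).

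Equation~(\ref{exact}) can be checked against the vacuum calculation of Ref.~\cite{AN} for the charm version of the current. It has no term linear in $u$, so $\langle\bar ss\rangle$ does not appear linearly when $m_s=0$. This agrees with Ref.~\cite{AN}, though not with the density printed in Ref.~\cite{Sungu}. Summed over four components, the $u^2$ term is $192u^2(A^2-4B^2)$. Its spectral density is $\langle\bar ss\rangle^2(s/2-5m_b^2)\sqrt{1-4m_b^2/s}/(12\pi^2)$, which is the result of Ref.~\cite{AN} times their normalization factor $3s$.

Two kinds of correction can be examined with these formulas. In the fixed-point gauge the static heavy lines are free. On the time axis, the part of the massless light propagator linear in the gluon field is proportional to $\gamma_4\sigma_{jk}G_{jk}$ with spatial $j,k$, and it vanishes in each trace of Eq.~(\ref{traces}). For the $1/m_b$ terms we expand Eq.~(\ref{exact}) one order further, using the spin-two contributions $\delta a_4=\Theta\tau/12$ and $\delta a_i=-\Theta x_i/36$. The perturbative and $\Theta$ terms of $G$ acquire the factors $1-41/(16m_b\tau)$ and $1-25/(16m_b\tau)$. At $E=2.5$~GeV their densities are lowered by $20\%$ and $26\%$, respectively.

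To derive Eq.~(\ref{Delta}), set $f=f_T$ and $\beta=1/T$. Expanding $f_T$ in exponentials turns the first two terms of Eq.~(\ref{a4}) into
\begin{equation}
F(\tau)=\sum_{j=-\infty}^\infty\frac{(-1)^j}{(\tau+j\beta)^3}=\frac1{\tau^3}+\frac c2T^4\tau+O(\tau^3).
\end{equation}
The function $F^2$ has period $\beta$, vanishes as $|{\rm Im}\,\tau|\to\infty$, and has the principal part $\tau^{-6}+cT^4\tau^{-2}$ at the origin. Liouville's theorem then gives, for $0<\tau<\beta$,
\begin{equation}
\fl F^2=\sum_{j=-\infty}^\infty\left[\frac1{(\tau+j\beta)^6}+\frac{cT^4}{(\tau+j\beta)^2}\right]
=\int_{-\infty}^\infty dE\,e^{-E\tau}\,\frac{E^5/120+cT^4E}{1-e^{-\beta E}} .
\end{equation}
Thus $\phi*\phi=h_5+cT^4h_1+w$. Equation~(\ref{Delta}) follows from $h_\mu*h_\nu=h_{\mu+\nu+1}$.

The same identity gives $\int^{E'}(E'-E)^kh_\nu\,dE=k!\,h_{\nu+k+1}(E')$. This evaluates the vacuum integrals and $V_T$ in section~\ref{sec:Num}, and it gives
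\begin{equation}
\fl D_k=\frac{k!\,N}{Z_0}\left[\left(cT^4+\frac32m_s\kappa\right)h_{k+7/2}+\kappa^2h_{k+3/2}+h_{k+3/2}*w\right].
\end{equation}
Since $w$ is even, a Taylor expansion of the last term yields
\begin{eqnarray}
h_\nu*w=\sum_{j=0}^3w_j\,h_{\nu-2j}+r_\nu,\\
w_j=\int\frac{E^{2j}w\,dE}{(2j)!}=2T^{2j+6}\left[\frac{(2j+5)!}{5!\,(2j)!}\zeta(2j+6)+(2j+1)\,c\,\zeta(2j+2)\right].\nonumber
\end{eqnarray}
For $j=0,\ldots,4$ the values of $w_j/T^{2j+6}$ are $39.42$, $115.97$, $367.9$, $1084$ and $2779$. For $\nu=3/2,\ldots,11/2$ and all real $t$, the even part of $\theta(1-t)(1-t)^\nu$ differs from its Taylor polynomial of degree six by at most $0.02\,t^8$. Hence $|r_\nu(E)|\leq0.02\cdot8!\,w_4h_\nu(E)/E^8$. This changes each $D_k$ used in section~\ref{sec:Num} by less than $10^{-4}$, which does not affect any of the inequalities.

\end{document}
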